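\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ae}{\mathcal A_e}
\newcommand{\ch}{\check\Omega}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Proof}{\noindent{\bf Proof}\quad}
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Torsion forms on almost free divisors:\\
a short proof of a theorem of Mond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mond showed that the $\Ae$-codimension of a map-germ is the length of the
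torsion in a module of differential forms on its discriminant. We prove this
by expressing both numbers in terms of a single matrix, and adding to that
matrix $t$ times a generic constant matrix. The proof needs neither a versal
deformation nor a stabilisation. It therefore applies outside the nice
dimensions, and to almost free divisors which cannot be deformed to free ones.
\end{abstract}

\section{Introduction}

A reduced hypersurface $E$ is called {\em free} when its logarithmic vector
fields form a locally free module $\Der(\log E)$ (\cite{saito}). The
discriminant of a stable map whose source has at least the dimension of its
target is an example. A germ $f$ of finite $\Ae$-codimension is a pull-back of
a stable germ, and so its discriminant $D(f)$ is a section of a free divisor.
It is {\em almost free}, in the terminology of Damon \cite{damonafd}.

On an isolated complete intersection singularity, the torsion of the K\"ahler
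forms of degree equal to the dimension has length the Tjurina number
(see \cite{greuel80}). In \cite{mond}, Mond introduced modules $\ch^k_D$ which
play the part of the K\"ahler forms on an almost free divisor $D$, and obtained
the following counterpart.

\begin{theorem}\label{tor}
Let $f:(\CC^n,0)\to(\CC^p,0)$, $n\geq p\geq2$, be a germ of finite
$\Ae$-codimension. This codimension is the length of the torsion submodule of
$\ch^{p-1}_{D(f),0}$.
\end{theorem}

This is Theorem 1.1 of \cite{mond}, where $(n,p)$ is also required to lie in
Mather's nice dimensions. The condition $p\geq2$ is tacit there. For $p=1$ the
statement has to be reformulated, and we prove the reformulation too
(Remark~\ref{pone}).

Mond works over the base of a miniversal deformation of $D(f)$. He proves a
de Rham lemma for the relative forms $\ch^k_{D/S}$, and deduces from a theorem
of Buchsbaum and Rim that the relative $T^1$ is Cohen--Macaulay. He then
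identifies the torsion with a $\operatorname{Tor}$ module over the base, which
he computes from the Kodaira--Spencer sequence. The general fibre must be free
for this to work, and that is the reason for the nice dimensions.

Our proof deforms a matrix instead of the divisor. In Section~\ref{forms} we
write down a matrix $B$ whose cokernel is the $T^1$. The torsion turns out to
be the module of solutions of $Bv=0$, modulo those supplied by Cramer's rule.
In Section~\ref{alg} we replace $B$ by $B+tP$, with $P$ constant and generic.
The new cokernel is still a finite-dimensional vector space, and the torsion
and the $T^1$ are the kernel and the cokernel of $t$ acting on it. So they have
the same dimension. Since $B+tP$ need not come from any deformation of the
divisor, none of the relative theory is required. Section~\ref{maps} applies
the result to maps.

We quote Saito's description of the logarithmic forms on a free divisor, and
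the standard description of the vector fields tangent to a stable discriminant.
Both are stated where they are used, and both are also starting points of
\cite{mond}. Otherwise we need only textbook facts, chiefly the depth lemma and
the finite mapping theorem. No result of \cite{mond} is assumed.

Several of the ideas have earlier sources. Detecting torsion by wedging with
$ds_1\wedge\cdots\wedge ds_d$ comes from \cite[4.3]{mond}. Lemma~\ref{cramer}
is a known division lemma of de Rham--Saito type (\cite{saitodr}). It is
contained in the exactness of the Buchsbaum--Rim complex \cite{br} and in
\cite[Proposition 2.2]{as}, and the induction by which we prove it is adapted
from \cite[Lemma 1.6]{greuel75}. Proposition~\ref{length} could also be
extracted from the theory of that complex and the vanishing of its Euler
characteristic (\cite{br,kirby}; see \cite[Theorem 3.2]{hh}). Passing to a more
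generic matrix is a familiar device in that theory, and \cite{bv} has related
length formulas. Lemma~\ref{damon} is Damon's theorem \cite{damonkv}, and our
proof condenses the one in \cite[Section 8]{mond}, which follows Wall. What we
contribute is the reduction of Mond's theorem to one matrix, and the short
direct argument which this allows.

\section{Differential forms on almost free divisors}\label{forms}

All spaces, maps and modules are germs at the origin. Put $V=(\CC^p,0)$, with
$p\geq1$ and coordinates $x$, and put $R=\OO_V$. Let $E$ be a free divisor in a
smooth germ $W$, with reduced equation $h$. The module $\Omega^k(\log E)$
consists of the meromorphic $k$-forms $\omega$ for which $h\omega$ and
$h\,d\omega$ are holomorphic. By \cite[Section 1]{saito}, $\Omega^1(\log E)$ is
the dual of the free module $\Der(\log E)$, and
$\Omega^k(\log E)=\Lambda^k\Omega^1(\log E)$.

\begin{definition}[\cite{damonafd,mond}]
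Let $i:V\to W$ be a map with $h\circ i\neq0$. Put $D=i^{-1}(E)$,
$\OO_D=R/(h\circ i)$, and
\[
T^{1,\log}_D=\frac{\theta(i)}{ti(\theta_V)+i^*\Der(\log E)},\qquad
\ch^\bullet_D=\frac{\Omega^\bullet_V}
{\langle i^*(h\,\Omega^\bullet(\log E))\rangle},
\]
where the brackets denote the ideal generated in the exterior algebra. The
divisor $D$ is {\em almost free} if $T^{1,\log}_D$ has finite length. An element
of $\ch^k_D$ is {\em torsion} if some non-zero-divisor of $\OO_D$ kills it.
\end{definition}

Replace $E\subset W$ by $V\times E\subset V\times W$, and $i$ by its graph. This
adds the $\partial/\partial x_b$ to a basis of logarithmic vector fields and the
$dx_b$ to the dual basis, so it changes neither $T^{1,\log}_D$ nor
$\ch^\bullet_D$. After a change of coordinates we may therefore suppose that
\begin{equation}\label{normal}
W=V\times S,\qquad i(x)=(x,0),
\end{equation}
where $S$ has coordinates $s_1,\dots,s_d$. Write $m=p+d$ and
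$ds=ds_1\wedge\cdots\wedge ds_d$.

We restrict the coefficients of forms to $V$, but retain the $ds_j$. That is,
we consider the free $R$-modules of rank $m$
\[
\Omega=\Omega^1_W\otimes R,\qquad L=\Omega^1(\log E)\otimes R .
\]
Continue to write $h$ for $h\circ i$. Inclusion and multiplication by $h$ induce
maps $\Lambda^k\Omega\to\Lambda^kL$ and $\Lambda^kL\to\Lambda^k\Omega$. Their
composite in either order is multiplication by $h\neq0$, so both are injective,
and
\begin{equation}\label{sandwich}
h\Lambda^kL\subset\Lambda^k\Omega\subset\Lambda^kL .
\end{equation}

Let $\xi_1,\dots,\xi_m$ be a basis of $\Der(\log E)$, and let $B$ be the
$d\times m$ matrix $(\xi_a(s_j)|_V)_{j,a}$. Since $\theta(i)/ti(\theta_V)$ is
free on the $\partial/\partial s_j$, we have
\begin{equation}\label{coker}
T^{1,\log}_D=\Coker B .
\end{equation}
Moreover the rows of $B$ are the elements $ds_j\in L$, written in the basis dual
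to the $\xi_a$.

\begin{definition}
Let $B$ be any $d\times m$ matrix with $m>d$, and regard its rows
$\sigma_1,\dots,\sigma_d$ as elements of a free module $L$ of rank $m$. Set
\begin{align*}
K(B)&=\{\eta\in\Lambda^{m-1}L:\ \sigma_j\wedge\eta=0\text{ for all }j\},\\
C(B)&=\sigma_1\wedge\cdots\wedge\sigma_d\wedge\Lambda^{m-d-1}L\ \subset\ K(B).
\end{align*}
\end{definition}

In the usual bases, the map $\eta\mapsto(\sigma_j\wedge\eta)_j$ from
$\Lambda^{m-1}L$ to $(\Lambda^mL)^d$ has matrix $B$. Thus $K(B)$ is the kernel
of $B$, and $C(B)$ is spanned by the solutions which Cramer's rule produces from
sets of $d+1$ columns.

\begin{lemma}\label{ident}
For the matrix $B$ of (\ref{coker}) there is an exact sequence
\[
0\longrightarrow\frac{K(B)}{C(B)}\longrightarrow\ch^{p-1}_D
\stackrel{ds\wedge}{\longrightarrow}
\frac{\Lambda^{m-1}L}{h\Lambda^{m-1}L}.
\]
\end{lemma}

\Proof As $\Omega$ has basis $dx_1,\dots,dx_p,ds_1,\dots,ds_d$, wedging with
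$ds$ maps $\Omega^{p-1}_V$ isomorphically onto $Z=K(B)\cap\Lambda^{m-1}\Omega$.
The forms $i^*(h\Omega^\bullet(\log E))$ already constitute an ideal, because
$i^*:\Omega^\bullet_W\to\Omega^\bullet_V$ is onto. For
$\beta\in\Lambda^{p-1}\Omega$ we have $ds\wedge i^*\beta=ds\wedge\beta$, so the
part of this ideal of degree $p-1$ is mapped onto
$ds\wedge h\Lambda^{p-1}L=hC(B)$. Hence $\ch^{p-1}_D\simeq Z/hC(B)$. By
(\ref{sandwich}), and because $h\neq0$,
\[
Z\cap h\Lambda^{m-1}L=K(B)\cap h\Lambda^{m-1}L=hK(B).
\]
The kernel in question is therefore $hK(B)/hC(B)\simeq K(B)/C(B)$.\eop

\section{Algebraic properties}\label{alg}

The depth lemma says that for finitely generated modules $N'\subset N$ over a
Noetherian local ring,
\[
\depth N/N'\geq\min\{\depth N,\ \depth N'-1\},
\]
the zero module having infinite depth. Over $A=\OO_{\CC^q,0}$, $q\geq1$, it has
the following consequence, in which ``off the origin'' means after localising
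at any non-maximal prime.

\begin{itemize}
\item[$(*)$] If $N'\subset N$ are submodules of a finite free module which agree
off the origin, and $\depth N'\geq2$, then $N'=N$.
\end{itemize}

\noindent Indeed, $N/N'$ has finite length and positive depth.

\begin{lemma}\label{cramer}
Let $q\geq2$, and let $B$ be a $d\times(q+d-1)$ matrix over $A$ whose cokernel
has finite length. Then $K(B)=C(B)$.
\end{lemma}

\Proof Off the origin $B$ is surjective, so there its rows $\sigma_j$ are part
of a basis of $L$. Put
$N^k_j=\sigma_1\wedge\cdots\wedge\sigma_j\wedge\Lambda^kL$. We show by induction
on $j+k$ that
\[
\depth N^k_j\geq q-k\qquad(0\leq j\leq d,\ 0\leq k<q).
\]
If $j=0$ or $k=0$, the module is free. Otherwise, wedging with $\sigma_j$ maps
$N^k_{j-1}$ onto $N^k_j$. The kernel contains $N^{k-1}_j$, and equals it off the
origin, as one sees on monomials in a basis containing the rows. By induction
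$\depth N^{k-1}_j\geq q-k+1\geq2$, so by $(*)$ the kernel is $N^{k-1}_j$. The
depth lemma, applied to $N^k_j\simeq N^k_{j-1}/N^{k-1}_j$, completes the
induction.

In particular $C(B)=N^{q-2}_d$ has depth at least $2$. The same monomials show
that it agrees with $K(B)$ off the origin, and $(*)$ applies once more.\eop

The matrix of an almost free divisor has one column too many for this lemma. We
compensate by introducing one more variable.

\begin{proposition}\label{length}
Let $B$ be a $d\times(p+d)$ matrix over $R=\OO_{\CC^p,0}$ whose cokernel has
finite length. Then $K(B)/C(B)$ and $\Coker B$ have the same length.
\end{proposition}

\Proof We first find a constant matrix $P$ such that $\tilde B=B+tP$ has a
cokernel $\tilde M$ of finite length over $\CC\{x,t\}$. If $B(0)$ has rank $d$,
any $P$ will do. If not, let $\Mat$ be the space of complex $d\times(p+d)$
matrices, and $\Sigma\subset\Mat$ the subvariety of those of rank less than $d$,
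which has codimension $p+1$. The germ at $(0,0)$ of
\[
Y=\{(x,Q)\in V\times\Mat:\ B(x)+Q\in\Sigma\}\ \simeq\ V\times\Sigma
\]
has dimension $\dim\Mat-1$. By hypothesis it meets $Q=0$ only at the origin. Its
projection to $\Mat$ is therefore finite, and the image is a proper analytic
subgerm. Choose a line $\CC P$ which meets this subgerm only at $0$. For small
$(x,t)$, the condition $B(x)+tP\in\Sigma$ then forces $t=0$, and hence $x=0$.
So $\tilde M$ has finite length.

Multiplication by $t$ is injective on the source and target of $\tilde B$, and
$\tilde B$ reduces to $B$ modulo $t$. The snake lemma gives an exact sequence
\[
K(\tilde B)\longrightarrow K(B)\longrightarrow\tilde M
\stackrel{t}{\longrightarrow}\tilde M\longrightarrow\Coker B\longrightarrow0 .
\]
By Lemma~\ref{cramer} with $q=p+1$, we have $K(\tilde B)=C(\tilde B)$, and
setting $t=0$ maps this onto $C(B)$. Thus $K(B)/C(B)$ and $\Coker B$ are the
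kernel and cokernel of an endomorphism of the finite-dimensional vector space
$\tilde M$.\eop

\begin{theorem}\label{afd}
If $D\subset(\CC^p,0)$ is an almost free divisor and $p\geq2$, then the torsion
submodule of $\ch^{p-1}_D$ has length $\dim_\CC T^{1,\log}_D$.
\end{theorem}

\Proof By (\ref{coker}) and Proposition~\ref{length}, the submodule $K(B)/C(B)$
of Lemma~\ref{ident} has length $\dim_\CC T^{1,\log}_D$. It is killed by a power
of the maximal ideal, and this contains a non-zero-divisor of $\OO_D$ because
$p\geq2$. So it consists of torsion elements. It contains all of them, since the
last module in Lemma~\ref{ident} is free over $\OO_D$.\eop

This is the statement of \cite[4.3(4)]{mond}. The proof given there relies on a
deformation in which $i$ becomes algebraically transverse to $E$, that is, in
which $T^{1,\log}$ vanishes on the general fibre. Such a deformation need not
exist.

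\begin{example}{\em
Let $E$ be Calder\'on's free divisor $xy(x-y)(x+\lambda y)=0$ (see
\cite[2.5]{mond}), at the point $(0,0,1)$. A basis of $\Der(\log E)$ is
\[
x\partial_x+y\partial_y,\qquad(x+\lambda y)\partial_\lambda,\qquad
x^2\partial_x+y^2\partial_y-\lambda(\lambda+1)y\,\partial_\lambda .
\]
Let $i$ be the inclusion of the plane $\lambda=1$. The three fields vanish on the
$\lambda$-axis, and every small perturbation of $i$ meets this axis, so none is
algebraically transverse to $E$. Theorem~\ref{afd} still applies. Here
$B=(0,\ x+y,\ -2y)$, and the torsion of $\ch^1_D$ has length $1$.}
\end{example}

\section{Discriminants of maps and Damon's theorem}\label{maps}

Let $U=(\CC^n,0)$, with $n\geq p$, and let $f:U\to V$ have finite
$\Ae$-codimension. By definition this codimension is the dimension of
\[
T^1_f=\frac{\theta(f)}{tf(\theta_U)+\omega f(\theta_V)} .
\]
To define $\ch^\bullet_{D(f)}$ one presents $f$ as the pull-back of a stable germ
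$F:\mathcal U\to W$ by a map $i:V\to W$ transverse to $F$. We allow any such
presentation. If $E$ is the discriminant of $F$, then $D(f)=i^{-1}(E)$, and this
is not the whole of $V$, by Sard's theorem.

We use the standard facts (\cite[6.13, 6.14]{looijenga}) that $E$ is a free
divisor, and that a vector field on $W$ lifts over $F$ if and only if it is
tangent to $E$. Together with the infinitesimal stability of $F$, the second of
these says that $\omega F$ induces an isomorphism of $\OO_W$-modules
\begin{equation}\label{lift}
\theta_W/\Der(\log E)\ \simeq\ \theta(F)/tF(\theta_{\mathcal U}).
\end{equation}

\begin{lemma}[Damon]\label{damon}
$T^1_f\simeq T^{1,\log}_{D(f)}$.
\end{lemma}

\Proof Replacing $F$ by $\mathrm{id}_V\times F$ and $i$ by its graph, we may
assume (\ref{normal}). Transversality now means that $s\circ F$ is a submersion,
so in suitable source coordinates $F(u,s)=(f_s(u),s)$, with $f_0=f$. The
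relations $tF(\partial/\partial s_j)$ eliminate the last $d$ generators of
$\theta(F)$. Hence the right-hand side of (\ref{lift}) is
$\OO_{\mathcal U}^{\,p}$ modulo the columns $\partial f_s/\partial u_1,\dots,
\partial f_s/\partial u_n$. Reducing (\ref{lift}) modulo $(s_1,\dots,s_d)$
therefore gives an isomorphism
\[
\theta(i)/i^*\Der(\log E)\ \simeq\ \theta(f)/tf(\theta_U).
\]
It takes the class of $ti(\zeta)$ to that of $\omega f(\zeta)$, for each
$\zeta\in\theta_V$. Dividing out these classes proves the lemma.\eop

\noindent{\bf Proof of Theorem~\ref{tor}}\quad By Lemma~\ref{damon}, $D(f)$ is
almost free and $\dim_\CC T^{1,\log}_{D(f)}$ is the $\Ae$-codimension of $f$.
Now apply Theorem~\ref{afd}.\eop

\begin{remark}\label{pone}{\em
When $p=1$ the module $\ch^0_{D(f)}=\OO_{D(f)}$ has no torsion, whereas
$f(u)=u^3$ has $\Ae$-codimension $1$. So Theorem~\ref{tor} cannot be read
literally in this case. The module whose length is computed in \cite{mond} is the
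kernel of $ds\wedge$ on $\ch^{p-1}_{D(f)}$. Lemma~\ref{ident},
Proposition~\ref{length} and Lemma~\ref{damon} show that this kernel has length
equal to the $\Ae$-codimension for all $n\geq p\geq1$.}
\end{remark}

\end{document}
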